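\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\maj}{\mathfrak{a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of Non-Uniqueness for the Unforced\\
Two-Dimensional Euler Equations\\ with a Radial Datum in $L^1\cap L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coiculescu has constructed a nonnegative radial vorticity, made of nested
copies of one ring and lying in $L^q(\R^2)$ for every $q<\infty$, from which
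the unforced Euler equations have a nonstationary renormalized solution besides
the stationary one. We give a short proof of this theorem, for the same ring
and the same family of data. One estimate, in $L^\infty$ and $H^{-1}$, controls
all the rings that have not yet saturated. The passage of the instability from
each ring to the next is then an induction on a single ratio. The spectral
property of the ring is verified by hand, so the proof uses no machine
computation.
\end{abstract}

\section{Introduction}

\subsection{The Main Results}

The vorticity $\omega$ of an ideal fluid in the plane, on which no force acts,
satisfies
\begin{equation}
\label{eq:euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=K*\omega,\qquad
\omega(0)=\omega_0,
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$. For $q>4/3$ put
$X_q(T)=L^\infty(0,T;(L^1\cap L^q)(\R^2))$. A function $\omega\in X_q(T)$ is a
\textbf{renormalized weak solution} if
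\begin{equation}
\label{eq:renorm}
\int_0^T\!\!\int\Upsilon(\omega)\,(\partial_t\varphi+v\cdot\nabla\varphi)\dd x\dd t
+\int\Upsilon(\omega_0)\,\varphi(0)\dd x=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^2)$ and all Lipschitz
$\Upsilon\colon\R\to\R$ with $\Upsilon(0)=0$. The choice $\Upsilon(s)=s$ gives
the usual weak formulation.

A \textbf{ring} is a nonzero real radial function $\Phi\in C_c^\infty(\R^2)$
supported in $\{a\le|y|\le1\}$, where $a\in(0,1)$. Given a ring, numbers
$A_1>0$ and $\mu>1$, and ratios $s_k\in(0,a)$, we form the datum
\begin{equation}
\label{eq:datum}
f=\sum_{k\ge1}f_k,\qquad f_k=A_k\Phi(\cdot/r_k),\qquad A_k=A_1\mu^{k-1},\qquad
r_1=1,\quad r_{k+1}=s_kr_k .
\end{equation}
The ring of \cite{PartI,PartII} is a dilate of $\varpi(\log|y|)$, where
\begin{equation}
\label{eq:profile}
\varpi(\xi)=\chi(\xi)\,H\Big(\frac{\xi-a_0}{d}\Big)H\Big(-\frac{\xi}{d}\Big),
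\qquad H(x)=\frac1{1+e^{-2x}} .
\end{equation}
We use only the following facts about its parameters. The numbers $a_0$ and $d$
lie within $10^{-9}$ of $\log\frac23$ and $\frac1{50}$. The cutoff
$\chi\in C_c^\infty(\R)$ equals $1$ on $[a_0-0.4,\,0.4]$ and is monotone on each
side of this interval. Our aim is a new proof of the main theorem of those two
papers.

\begin{theorem}[Coiculescu]
\label{thm:main}
Let $\Phi$ be the ring given by Equation~\eqref{eq:profile}. One can choose
$\mu\in(1,\frac{17}{16}]$ and $\bar s\in(0,a/16]$ so that the following holds
for $s_k=\bar s(2\mu)^{-k}$ and all $A_1>0$. The datum $f$ is radial,
nonnegative and unbounded, and it belongs to $L^q(\R^2)$ for $1\le q<\infty$.
For all $T>0$ and $q\in(4/3,\infty)$, both of the following are renormalized
weak solutions of Equation~\eqref{eq:euler} in $X_q(T)$ with $\omega_0=f$:
\begin{enumerate}[label=\textup{(\roman*)}]
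\item the constant function $\omega(t)=f$;
\item a function $\omega_\infty$, lying in $C([0,\infty);L^p(\R^2))$ for
  $1\le p<\infty$, such that each $\omega_\infty(t)$ is $3$-fold rotationally
  symmetric and equimeasurable with $f$.
\end{enumerate}
There is $t_0\in[0,\infty)$ such that these two solutions are different
elements of $X_q(T)$ whenever $T>t_0$.
\end{theorem}

Any number larger than $t_0$ serves as the time $T_\star$ in the formulation of
\cite[Theorem~1.1]{PartII}.

The proof needs one property of the ring. The linearization of
Equation~\eqref{eq:euler} at $\Phi$ is
\[
Lw=-(K*\Phi)\cdot\nabla w-(K*w)\cdot\nabla\Phi .
\]
We let it act on the space $X$ of $3$-fold rotationally symmetric
$w\in H^{-1}(\R^2;\C)$ supported in $N=\{a/2\le|y|\le2\}$. It preserves each
\textbf{mode} $\ell$, that is, the functions of the form $w(r)e^{i\ell\theta}$.

\begin{hypothesis}
\label{hyp:S}
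In the mode $3$, $L$ has an algebraically simple eigenvalue $\lambda$ with
$\sigma:=\Re\lambda>0$. The other eigenvalues in the mode $3$, and all
eigenvalues in the modes $6,9,\dots$, have real part less than $\sigma$.
\end{hypothesis}

\begin{theorem}
\label{thm:general}
Let the ring $\Phi$ satisfy Hypothesis~\ref{hyp:S}. There is $\mu_0>1$, and for
every $\mu\in(1,\mu_0]$ there is $\eta>0$, with the following property. If
\begin{equation}
\label{eq:small}
\sup_ks_k\le\eta,\qquad
\Big(\sup_k\mu^ks_k\Big)\sum_{k\ge1}\mu^{-k}\log\frac1{s_k}\le\eta ,
\end{equation}
then, for every $A_1>0$, $f\in L^q(\R^2)$ for $1\le q<\infty$, and
Equation~\eqref{eq:euler} with $\omega_0=f$ has a nonstationary renormalized
weak solution with the properties in Theorem~\ref{thm:main}\textup{(ii)}.
\end{theorem}

\begin{theorem}
\label{thm:ring}
The ring given by Equation~\eqref{eq:profile} satisfies
Hypothesis~\ref{hyp:S}.
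\end{theorem}

Theorem~\ref{thm:general} also allows much milder singularities than that of
Theorem~\ref{thm:main}. Given $\alpha>1$, take $s_k=\exp(-M\mu^{k/\alpha})$
with $M\ge1$. The product in Equation~\eqref{eq:small} is then
$O(Me^{-M})$, so Theorem~\ref{thm:general} applies for large $M$. On the support
of $f_k$, $k\ge2$, we have $\log(1/|x|)\ge\mu^{(k-1)/\alpha}$. Hence, for the
ring of Theorem~\ref{thm:ring}, $0\le f(x)\le A_1\log^\alpha(1/|x|)$ near the
origin.

\subsection{Earlier Work}

Bounded vorticity gives uniqueness by Yudovich's theorem \cite{Yudovich}, and
Vishik \cite{Vishik} showed that $L^p$ vorticity does not when a force is
allowed. Several unforced constructions appeared in 2026. Besides
\cite{PartI,PartII}, Choi \cite{Choi} and Hou, Qin, Song and Zhang
\cite{HQSZ1} use cascades of four-vortex configurations. The latter authors
\cite{HQSZ2} also use arrays of neutral vortices, for which they find the sharp
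growth condition on the $L^p$ norms. These data change sign and are not radial.
We have not seen the Hexagon manuscript, prepared by Pappalettera and Sorella,
which according to \cite{HQSZ2} also uses concentric unstable profiles.

The mechanism of our proof is that of \cite{PartI,PartII}. From there we take
the datum, the scheme of seeding ring $n$ and letting $n\to\infty$, the linear
bound on the spreading of saturated rings, and the choice of $\mu$ close to $1$
to rule out cancellation in the kick. The last idea appears in \cite{HQSZ2} as
well. No statement of these papers is used.

The argument is shorter for three reasons.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We estimate the linear semigroup in a weak norm and recover a strong norm
  from the transport equation. This device is due to Bardos, Guo and Strauss
  \cite{BGS}; see also Lin \cite{Lin}. It replaces the high-order expansions
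  of Grenier \cite{Grenier} used in \cite{PartII}.
\item We stop each ring when a Duhamel majorant, rather than its unstable
  coefficient, reaches a fixed size. All unsaturated rings then obey one
  estimate, with no division into quiet, pinning and active phases. The inner
  circulation and the feedback between rings are error terms in that estimate,
  so only the one operator $L$ occurs.
\item In place of interval arithmetic, we compare $L$ in operator norm with
  the $2\times2$ matrix of the annular vortex patch, whose instability is
  classical \cite{MT}. Smoothing an unstable patch is also the method of
  \cite{CFMS}. Our spectral gap comes from applying to a trace a bound that
  \cite{PartI} proves for single eigenvalues.
\end{enumerate}

\subsection{Strategy}

Let $q_k(t)$ be the normalized third moment of ring $k$ and the rings inside
it. To leading order, the unstable coefficient $c_{k-1}$ of the next ring
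outward solves
\[
c_{k-1}'=A_{k-1}\big(\lambda c_{k-1}+\mu s_{k-1}^5\,q_k\big).
\]
We compare it with a majorant $\maj_{k-1}$, which solves essentially the same
equation with $\lambda$ and $q_k$ replaced by $\sigma$ and $|q_k|$. We say that
ring $k$ \emph{saturates} at the time $t_k$ when $\maj_k$ reaches a small
constant $\delta$.

Put $\tau=A_k(t-t_k)$. For $\tau<0$ the moment $q_k$ is close to
$Qe^{\lambda\tau}$, where $Q$ is a fixed multiple of $c_k(t_k)$. For $\tau>0$ it
grows at most like $\tau^3$. Up to a factor of the same modulus, $c_{k-1}$ and
$\maj_{k-1}$ are therefore
\[
\int e^{-\lambda\tau/\mu}q_k\dd\tau=\frac{Q}{\lambda(1-1/\mu)}+O(1),\qquad
\int e^{-\sigma\tau/\mu}|q_k|\dd\tau=\frac{|Q|}{\sigma(1-1/\mu)}+O(1).
\]
If $\mu$ is close to $1$, the ratio $|c_{k-1}|/\maj_{k-1}$ is close to
$\sigma/|\lambda|$. So a lower bound on this ratio passes from each ring to the
next. The step takes a time $O(A_{k-1}^{-1}\log(1/s_{k-1}))$, and these times
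are summable.

Section~\ref{sec:linear} treats the linearization, and
Section~\ref{sec:clock} defines the approximate solutions.
Section~\ref{sec:several} contains the only nonlinear estimate.
Sections~\ref{sec:kick} and~\ref{sec:relay} carry out the computation above, and
Section~\ref{sec:limit} passes to the limit. Appendix~\ref{app:ring} proves
Theorem~\ref{thm:ring}.

\subsection{Preliminaries}

We identify $\R^2$ with $\C$ and write $B_\varrho=\{|x|\le\varrho\}$.
\emph{Symmetric} means invariant under the rotation by $2\pi/3$. We put
\[
p(g)=\int g(y)\,\bar y^3\dd y,\qquad \psi_0=-\frac1{6\pi}\,r^{-3}e^{3i\theta}.
\]
The functional $p$ is bounded on $X$ and vanishes on every mode except the mode
$3$. Constants $C$ and $O(\cdot)$ depend only on $\Phi$ and $a$, unless a
subscript indicates otherwise. We quote three standard results.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
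\item For real $\omega_0\in C_c^\infty(\R^2)$, Equation~\eqref{eq:euler} has a
  unique global smooth solution with compact support at each time. It is
  transported by the smooth area-preserving flow of $v$
  \cite[Chapter~4]{MB}. By uniqueness, if $\omega_0$ is symmetric, the flow
  commutes with the rotation by $2\pi/3$.
\item Let $L_0$ generate a $C_0$-semigroup of polynomial growth on a Banach
  space, and let $L-L_0$ be compact. Then $L$ generates a $C_0$-semigroup. For
  each $\sigma'>0$, its spectrum in $\{\Re z\ge\sigma'\}$ consists of finitely
  many eigenvalues of finite algebraic multiplicity, and the corresponding
  spectral projection $\Pi$ satisfies
  $\sup_{t\ge0}e^{-\sigma't}\|e^{tL}(1-\Pi)\|<\infty$
  \cite[IV.2.11, IV.2.12 and V.3.1]{EN}.
\item If $v\in L^1(0,T;H^1_{\mathrm{loc}})$,
  $\omega\in L^\infty(0,T;L^2_{\mathrm{loc}})$ and $j_\epsilon$ is a standard
  mollifier in $x$, then
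  $v\cdot\nabla(j_\epsilon*\omega)-j_\epsilon*(v\cdot\nabla\omega)\to0$ in
  $L^1(0,T;L^1_{\mathrm{loc}})$ \cite[Lemma~II.1]{DL}.
\end{enumerate}

The velocity of a radial vorticity is tangential. It vanishes in the hole of
the support and is that of a point vortex outside the support. We also use the
usual bound $\|K*g\|_{L^\infty}\le C\|g\|_{L^1}^{1/2}\|g\|_{L^\infty}^{1/2}$ and
the next lemma.

\begin{lemma}
\label{lem:fields}
Let $g\in L^1(\R^2)$ be real and symmetric, and let $\varrho>0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $g=0$ on $B_\varrho$ and $|x|\le\varrho/2$, then
  $|K*g(x)|\le C\|g\|_{L^1}|x|^2\varrho^{-3}$.
\item If $\supp g\subset B_\varrho$, $\int g=0$ and $|x|\ge2\varrho$, then
  $|K*g(x)|\le C\|g\|_{L^1}\varrho^3|x|^{-4}$ and
  \[
  \big|K*g(x)-\nabla^\perp\Re\big(p(g)\psi_0\big)(x)\big|
  \le C\varrho^3|x|^{-7}\int|g(y)||y|^3\dd y .
  \]
\end{enumerate}
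Moreover, for $w\in H^{-1}$ supported in $B_\varrho$ and every $\vartheta>0$,
\begin{equation}
\label{eq:weak}
\|K*w\|_{L^2(B_\varrho)}\le C_\varrho\|w\|_{H^{-1}},\qquad
\|K*w\|_{L^\infty(B_\varrho)}\le\vartheta\|w\|_{L^\infty}+C_{\varrho,\vartheta}\|w\|_{H^{-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=K*g$. Averaging the formula
$(u_1-iu_2)(x)=\frac1{2\pi i}\int\frac{g(y)}{x-y}\dd y$ over the three
rotations of $y$ replaces its kernel by
\[
\frac{x^2}{x^3-y^3}=\frac1x+\frac{y^3}{x^4}+\frac{y^6}{x^4(x^3-y^3)} .
\]
The left side gives (1). The right side gives (2), because its second term
produces the field $\nabla^\perp\Re(p(g)\psi_0)$. The first bound of
Equation~\eqref{eq:weak} is dual to the boundedness of convolution with $K$
from $L^2(B_\varrho)$ to $H^1_{\mathrm{loc}}$. For the second, write $K$ as a
smooth kernel plus a kernel of $L^1$ norm at most $\vartheta$.
\end{proof}

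\section{Linear Estimates for One Ring}
\label{sec:linear}

From here to Section~\ref{sec:limit} we assume Hypothesis~\ref{hyp:S}. Write
$K*\Phi=\Omega(r)y^\perp$. If $w$ lies in the mode $\ell\ne0$ and has the
decaying stream function $\psi$, so that $\Delta\psi=w$, then
\begin{equation}
\label{eq:mode}
Lw=-i\ell\,\Omega\,w+\frac{i\ell\,\Phi'}{r}\,\psi .
\end{equation}
Put $b=-\nabla^\perp\psi_0\cdot\nabla\Phi=3ir^{-1}\Phi'\psi_0$. By
Lemma~\ref{lem:fields}(2), a small concentration of vorticity near the origin
with moment $q$ drives the ring through the term $\Re(qb)$. The next lemma
gives the moment of the response.

\begin{lemma}
\label{lem:linear}
There are $\sigma'\in(0,\sigma)$, $\beta\in\C\setminus\{0\}$, and a smooth
eigenfunction $\phi$ for $\lambda$ in the mode $3$, supported in $\supp\Phi$,
such that for $t\ge0$ and $q\in\C$,
\[
\|e^{tL}\|_{X\to X}\le Ce^{\sigma t},\qquad
p\big(e^{tL}\Re\phi\big)=\beta e^{\lambda t},\qquad
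p\big(e^{tL}\Re(qb)\big)=\beta e^{\lambda t}q+O\big(e^{\sigma't}|q|\big).
\]
\end{lemma}

\begin{proof}
The operator $-\Omega\partial_\theta$ generates composition with the maps
$(r,\theta)\mapsto(r,\theta-t\Omega(r))$. These preserve area and have Lipschitz
constant $O(1+|t|)$, so this group has norm $O(1+|t|)$ on $H^1$ and, by duality,
on $X$. The operator $w\mapsto(K*w)\cdot\nabla\Phi$ maps $X$ boundedly into
$L^2(N)$ by Equation~\eqref{eq:weak}, so it is compact on $X$. Thus (F2)
applies.

The operator $L$ commutes with rotations and with complex conjugation, and it
vanishes on radial functions. By Hypothesis~\ref{hyp:S} we can therefore choose
$\sigma'\in(0,\sigma)$ so that the range of $\Pi$ is spanned by an
eigenfunction $\phi_*$ for $\lambda$ in the mode $3$ and by its conjugate. By
Equation~\eqref{eq:mode} and elliptic regularity, $\phi_*$ is smooth and
supported in $\supp\Phi$. Put $\phi=\Pi b$, which is a multiple of $\phi_*$, and
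$\beta=\frac12p(\phi)$. The three formulas follow from (F2), since $p$ vanishes
on the mode $-3$.

It remains to show that $\beta\ne0$. The stream function $\psi_*$ of $\phi_*$
solves
\begin{equation}
\label{eq:rayleigh}
\Delta\psi=\frac{3i\Phi'}{r(\lambda+3i\Omega)}\,\psi\qquad(r>0),
\end{equation}
which in the mode $3$ is a regular linear ordinary differential equation of
second order. For $r>1$ we have $\psi_*=\frac12p(\phi_*)\psi_0$. Hence
$p(\phi_*)\ne0$, as otherwise $\psi_*$ would vanish identically.

Suppose that $\Pi b=0$. Then $(\lambda-L)w=b$ has a solution $w\in X$ in the
mode $3$; let $\psi$ be its stream function. By Equation~\eqref{eq:mode},
$\psi+\psi_0$ solves Equation~\eqref{eq:rayleigh}. It is a multiple of $\psi_0$
for $r>2$, so it is a multiple of $\psi_*$ everywhere. This is impossible,
because $\psi$ and $\psi_*$ are bounded near the origin and $\psi_0$ is not.
\end{proof}

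\section{The Approximants and the Clock}
\label{sec:clock}

If $\omega(t)$ is a solution, so is $A\omega(At)$ for $A>0$. We may therefore
take $A_1=1$. Three parameters are fixed in the following order: $\delta$ in
Proposition~\ref{prop:rings}, then $\mu_0\in(1,2]$ close to $1$, and last
$\eta$, which is small in terms of $\Phi$ and $\mu$. No constant $C$ depends on
$\mu$, $\eta$, the ratios $s_k$, or the indices $k$ and $n$. From the outset we
take $\eta^{2/3}\le a/8$. We put
\[
T=\frac5\sigma\sum_{k\ge1}\frac1{A_k}\log\frac1{s_k},\qquad
\varepsilon_k=\mu s_k^5 .
\]
Equation~\eqref{eq:small} then gives
\begin{equation}
\label{eq:scales}
s_k\le\eta,\qquad A_ks_k\le C\eta/T\qquad(k\ge1).
\end{equation}

Fix $n\ge1$, and put $\kappa_n=s_n$ and $\kappa_k=0$ for $k<n$. Let
$\omega^{(n)}$ be the solution given by (F1) with the datum
\[
\omega^{(n)}(0)=\sum_{j=1}^nA_j\,(\Phi+\kappa_j\Re\phi)(\cdot/r_j).
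\]
Let $\omega_j(t)$ be the $j$-th term of this sum, transported by the flow of
$\omega^{(n)}$. We call it \textbf{ring $j$}. Its deviation $W_j=\omega_j-f_j$
is smooth and symmetric and has integral zero. Since the flow preserves area,
\begin{equation}
\label{eq:crude}
\|W_j(t)\|_{L^1}\le CA_jr_j^2,\qquad\|K*W_j(t)\|_{L^\infty}\le CA_jr_j
\qquad(t\ge0).
\end{equation}
We rescale space and amplitude, but not time, by setting
\[
w_j(t,y)=\frac{W_j(t,r_jy)}{A_j},\qquad
h_j(t,y)=\frac1{A_jr_j}\sum_{i\ne j}(K*W_i)(t,r_jy),\qquad v_j=K*w_j+h_j .
\]
In the variable $y$, the fluid velocity on $N$ is
$A_j(K*\Phi+G_jy^\perp/|y|^2+v_j)$. The constant $G_j=O(s_j^2)$ accounts for the
circulation of the $f_i$ with $j<i\le n$. Thus, as long as $\omega_j$ is
supported in $r_jN$,
\begin{equation}
\label{eq:ring}
\partial_tw_j=A_jLw_j-A_jh_j\cdot\nabla\Phi
-A_j\divop\Big(\Big(v_j+G_j\frac{y^\perp}{|y|^2}\Big)w_j\Big).
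\end{equation}

We describe the rings $j\ge k$ by three quantities. With
$g_k(t,y)=A_k^{-1}\sum_{j=k}^nW_j(t,r_ky)$, let
\[
q_k=p(g_k),\qquad m_k=\int|g_k||y|^3\dd y,
\]
and let $\rho_k(t)$ be the least number $\rho\ge r_k$ such that $B_\rho$
contains the supports of $\omega_k(t),\dots,\omega_n(t)$. In particular
$q_{n+1}=m_{n+1}=0$ and $\rho_{n+1}=r_{n+1}$. All three are continuous on
$[0,\infty)$. Scaling and Equation~\eqref{eq:crude} give
\begin{equation}
\label{eq:moments}
\begin{gathered}
q_k=p(w_k)+\varepsilon_kq_{k+1},\qquad
m_k\le\int|w_k||y|^3\dd y+\varepsilon_km_{k+1},\\
|q_k|\le m_k\le C(\rho_k/r_k)^3 .
\end{gathered}
\end{equation}
Finally, put $P_k=\varepsilon_k(|q_{k+1}|+\eta\,m_{k+1})$, and define the
\textbf{coefficient} and the \textbf{majorant} of ring $k$ by
\begin{align*}
c_k(t)&=\kappa_ke^{\lambda A_kt}+A_k\int_0^te^{\lambda A_k(t-t')}\varepsilon_kq_{k+1}(t')\dd t',\\
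\maj_k(t)&=\kappa_ke^{\sigma A_kt}+A_k\int_0^te^{\sigma A_k(t-t')}P_k(t')\dd t' .
\end{align*}
Then $|c_k|\le\maj_k$, and $e^{-\sigma A_kt}\maj_k(t)$ is nondecreasing. For
$\delta>\eta$ the \textbf{clock} is
\[
t_k=\max\{t\in[0,T]:\maj_k(t)\le\delta\}.
\]

\section{Several Rings: Linearization and Confinement}
\label{sec:several}

Up to the time $t_k$, the rings $1,\dots,k$ can be estimated together, as one
system driven by $P_k$. The proposition below involves no induction on $k$.

\begin{proposition}
\label{prop:rings}
There is $\delta\in(0,1)$, depending only on $\Phi$ and $a$, such that the
following hold if $\eta$ is small, $1\le k\le n$ and $0\le t'\le t\le t_k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\supp w_k(t)\subset N$, $\|w_k(t)\|_{L^\infty}\le C\maj_k(t)$ and
  $\rho_{k+1}(t)\le r_k$.
\item $\rho_{k+1}(t)\le C\rho_{k+1}(t')+CA_kr_{k+1}(t-t')$.
\item $\displaystyle|p(w_k(t))-\beta c_k(t)|\le
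  CA_k\int_0^te^{\sigma'A_k(t-s)}P_k(s)\dd s+C\big(\eta+\maj_k(t)\big)\maj_k(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
D=\max_{j\le k}\|w_j\|_{L^\infty},\qquad E=\max_{j\le k}\|w_j\|_{H^{-1}},\qquad
R(t)=\max_{j\le k}A_j\int_0^t\|v_j\|_{L^\infty(N)}\dd s .
\]
Let $\delta_1\in(0,a/2)$ be a constant to be chosen. We work on the largest
interval $[0,t^*]\subset[0,t_k]$ on which
\begin{equation}
\label{eq:boot}
R\le\delta_1,\qquad\rho_{k+1}\le\eta^{2/3}r_k .
\end{equation}
Both inequalities are strict at $t=0$. In the variable $y$, only $A_jv_j$
contributes to the radial velocity on $N$. So on $[0,t^*]$ each ring $j\le k$
stays in $r_jN$, and Equation~\eqref{eq:ring} holds.

\emph{The fields.} Let $i,j\le k$ with $i\ne j$. We have
$\|W_i\|_{L^1}\le CA_ir_i^2D$. By Lemma~\ref{lem:fields}, the contribution of
ring $i$ to $A_j\|h_j\|_{L^\infty(N)}$ is at most $CDA_ir_j/r_i$ if $i<j$, and
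at most $CDA_i(r_i/r_j)^5$ if $i>j$. By Equation~\eqref{eq:scales}, both bounds
are at most $C2^{-|i-j|}\eta D/T$.

To the rings $i>k$ we apply Lemma~\ref{lem:fields}(2) with $g=\sum_{i>k}W_i$
and $\varrho=\eta^{2/3}r_k$. Their leading term contributes at most
$CA_k\varepsilon_k|q_{k+1}|$, and the remainder at most
$CA_k\eta^2\varepsilon_km_{k+1}\le C\eta A_kP_k$. For $j=k$ the leading term is
$A_k\nabla^\perp\Re(\varepsilon_kq_{k+1}\psi_0)$. Hence, for $j\le k$,
\begin{gather}
A_j\|h_j\|_{L^\infty(N)}\le C\big(\eta D/T+A_kP_k\big),\qquad
A_j|G_j|\le C\eta/T,\label{eq:h}\\
A_k\big\|h_k\cdot\nabla\Phi+\Re(\varepsilon_kq_{k+1}b)\big\|_{L^\infty}
\le C\eta\big(D/T+A_kP_k\big).\label{eq:hk}
\end{gather}

\emph{Envelopes.} For continuous $F\ge0$ put
$F^*(t)=\sup_{s\le t}e^{\sigma A_k(t-s)}F(s)$. This is the least majorant of $F$
whose product with $e^{-\sigma A_kt}$ is nondecreasing. So
$\maj_k^*=\maj_k$, and for $t\le T$,
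\[
A_k\int_0^tF\dd s\le\frac{F^*(t)}\sigma,\qquad
\frac1T\int_0^te^{\sigma A_k(t-s)}F(s)\dd s\le F^*(t).
\]

\emph{The strong norm.} Since $\Phi+w_j$ is transported, the derivative of $w_j$
along trajectories is $-A_jv_j\cdot\nabla\Phi$. Hence $D\le C\kappa_k+CR$. By
Equations~\eqref{eq:weak} and~\eqref{eq:h},
\[
R\le C(\vartheta+\eta)D^*+C_\vartheta E^*+C\maj_k .
\]
The right side is its own envelope, so a constant multiple of it bounds $D^*$.
We fix a small $\vartheta$ and take $\eta$ small. Absorbing the term in $D^*$,
we get
\begin{equation}
\label{eq:strong}
R+D^*\le C(E^*+\maj_k).
\end{equation}

\emph{The weak norm.} We apply Duhamel's formula in $X$ to
Equation~\eqref{eq:ring}. For $j\le k$, Lemma~\ref{lem:linear} gives
$\|e^{A_jtL}\|\le Ce^{\sigma A_kt}$. The last term of Equation~\eqref{eq:ring}
is a divergence, so its norm in $X$ is at most
$CA_j(\|v_j\|_{L^\infty(N)}+|G_j|)D$. Its Duhamel integral is therefore at most
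$C(R+\eta)D^*$. Using Equation~\eqref{eq:h} for the other source term, and the
monotonicity of $R$, we obtain
\[
E^*\le C\maj_k+C(R+\eta)D^* .
\]
We insert this in Equation~\eqref{eq:strong} and choose $\delta_1$ small enough
to absorb the last term when $\eta$ is small. This gives
\begin{equation}
\label{eq:closed}
R+D^*\le C\maj_k\le C\delta .
\end{equation}
We now fix $\delta$ so that $C\delta\le\delta_1/2$.

\emph{The inner rings.} Let $x(t)$ be a particle of a ring $i>k$. Its radial
velocity comes only from the $W_j$. We use Equation~\eqref{eq:crude} for $j>k$
and Lemma~\ref{lem:fields}(1) for $j\le k$:
\[
\frac{\mathrm d}{\mathrm dt}|x|\le C\sum_{j>k}A_jr_j+CD\sum_{j\le k}A_j\frac{|x|^2}{r_j}
\le CA_kr_{k+1}+CA_kD\,|x| .
\]
Since $A_k\int_0^tD\le D^*/\sigma\le C$, Gronwall's inequality gives (b) on
$[0,t^*]$. With $t'=0$ and Equation~\eqref{eq:scales}, it follows that
$\rho_{k+1}\le Cr_{k+1}(1+A_kT)\le C\eta r_k$. For small $\eta$, both
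inequalities in Equation~\eqref{eq:boot} are thus strict at $t^*$. Hence
$t^*=t_k$, and (a) and (b) are proved.

\emph{Proof of (c).} We return to Duhamel's formula for $j=k$ and use
Equations~\eqref{eq:hk} and~\eqref{eq:closed}. Up to an error of norm at most
$C(\eta+\maj_k)\maj_k$ in $X$, the function $w_k(t)$ equals
\[
\kappa_ke^{A_ktL}\Re\phi+A_k\int_0^te^{A_k(t-s)L}\Re\big(\varepsilon_kq_{k+1}(s)\,b\big)\dd s .
\]
Applying $p$ and Lemma~\ref{lem:linear} gives (c).
\end{proof}

\section{The Kick}
\label{sec:kick}

Put $\gamma=1-1/\mu$, and require $\sigma/\mu_0\ge(\sigma+\sigma')/2$. In this
section and the next, once $k$ is fixed, we regard all quantities as functions
of
\[
\tau=A_k(t-t_k),\qquad\text{and we put}\qquad\tau_0=-A_kt_k,\qquad
Q=\beta\,c_k|_{t=t_k}.
\]
Note that $|Q|\le|\beta|$. The point of the next lemma is that its errors stay
bounded as $\gamma\to0$.

\begin{lemma}
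\label{lem:kick}
Suppose that $t_k<T$. If $\eta$ is small in terms of $\mu$, then
\[
\int_{\tau_0}^0e^{-\lambda\tau/\mu}q_k\dd\tau=\frac Q{\lambda\gamma}+O(1),\qquad
\int_{\tau_0}^0e^{-\sigma\tau/\mu}\big(|q_k|+\eta\,m_k\big)\dd\tau
=\frac{|Q|}{\sigma\gamma}+O(1).
\]
\end{lemma}

\begin{proof}
Since $t_k<T$, the majorant equals $\delta$ at $\tau=0$. Hence
$\maj_k\le\delta e^{\sigma\tau}$ for $\tau\le0$, and
$\int_{\tau_0}^0e^{-\sigma\tau}P_k\dd\tau\le\delta\le1$. On the other hand,
Proposition~\ref{prop:rings}(a) and Equation~\eqref{eq:moments} give
$P_k\le Cs_k^2$. So $\int_{\tau_0}^0P_k\dd\tau\le Cs_k^2A_kT\le C\eta$. We draw
two conclusions. By H\"older's inequality,
\begin{equation}
\label{eq:J}
\int_{\tau_0}^0e^{-\sigma\tau/\mu}P_k\dd\tau\le C\eta^\gamma .
\end{equation}
Also $\delta\le e^{-\sigma\tau_0}(\kappa_k+\int_{\tau_0}^0P_k\dd\tau)$, so that
\begin{equation}
\label{eq:long}
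e^{\sigma\tau_0}\le C\eta .
\end{equation}

For $\tau\in[\tau_0,0]$, the definition of $c_k$ gives
\[
\beta c_k(\tau)=Qe^{\lambda\tau}-\beta\int_\tau^0e^{\lambda(\tau-\tau')}\varepsilon_kq_{k+1}(\tau')\dd\tau' .
\]
Put $\Gamma(\tau)=\min(e^{\sigma\tau},e^{\sigma'\tau})$. Combining this identity
with Equation~\eqref{eq:moments} and Proposition~\ref{prop:rings}(a), (c), we
find
\[
|q_k-Qe^{\lambda\tau}|+\eta\,m_k\le C\Big(P_k(\tau)
+\int_{\tau_0}^0\Gamma(\tau-\tau')P_k(\tau')\dd\tau'
+\eta e^{\sigma\tau}+e^{2\sigma\tau}\Big).
\]
We integrate against $e^{-\sigma\tau/\mu}$. By the condition on $\mu_0$,
$\int_\R e^{-\sigma\tau/\mu}\Gamma\dd\tau\le C/\gamma$. So
Equation~\eqref{eq:J} yields
\[
\int_{\tau_0}^0e^{-\sigma\tau/\mu}\big(|q_k-Qe^{\lambda\tau}|+\eta\,m_k\big)\dd\tau
\le C\Big(\frac{\eta^\gamma}\gamma+1\Big).
\]
By Equation~\eqref{eq:long}, the integrals of $e^{\lambda\gamma\tau}$ and
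$e^{\sigma\gamma\tau}$ over $[\tau_0,0]$ differ from $1/(\lambda\gamma)$ and
$1/(\sigma\gamma)$ by $O(\eta^\gamma/\gamma)$. The lemma follows once
$\eta^\gamma\le\gamma$.
\end{proof}

\section{The Relay}
\label{sec:relay}

\begin{proposition}
\label{prop:relay}
Let $\mu_0$ be close enough to $1$, and let $\eta$ be small in terms of $\mu$.
Then for $1\le k\le n$,
\begin{equation}
\label{eq:induction}
t_k\le\frac5\sigma\sum_{j=k}^n\frac1{A_j}\log\frac1{s_j}<T,\qquad
|c_k(t_k)|\ge\frac{\sigma}{2|\lambda|}\,\delta .
\end{equation}
Moreover, for every $n$,
\begin{equation}
\label{eq:departure}
\max_{0\le t\le T}\big|p(\omega^{(n)}(t))\big|\ge\frac{e^{-\sigma T}}T .
\end{equation}
\end{proposition}

\begin{proof}
We argue by downward induction. For $k=n$ we have
$|c_n(t)|=\maj_n(t)=s_ne^{\sigma A_nt}$, and Equation~\eqref{eq:induction}
follows.

Assume Equation~\eqref{eq:induction} for some $k\ge2$. Then
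Lemma~\ref{lem:kick} applies, and $|Q|\ge|\beta|\sigma\delta/(2|\lambda|)$. This
lower bound does not depend on $\mu$. Since $A_{k-1}=A_k/\mu$ and
$\kappa_{k-1}=0$, the definitions read
\begin{align*}
c_{k-1}&=s_{k-1}^5\,e^{\lambda\tau/\mu}\int_{\tau_0}^\tau e^{-\lambda\tau'/\mu}q_k\dd\tau',\\
\maj_{k-1}&=s_{k-1}^5\,e^{\sigma\tau/\mu}\int_{\tau_0}^\tau e^{-\sigma\tau'/\mu}\big(|q_k|+\eta\,m_k\big)\dd\tau' .
\end{align*}
At $\tau=0$ the lemma gives $\maj_{k-1}\le C\eta^5/\gamma<\delta$. Hence
$\tau_1:=A_k(t_{k-1}-t_k)$ is positive.

By Proposition~\ref{prop:rings}(a), $\rho_k(t_k)\le2r_k$. Part (b) of that
proposition, with $k-1$ in place of $k$, then gives $\rho_k\le Cr_k(1+\tau)$ on
$[0,\tau_1]$. By Equation~\eqref{eq:moments}, $|q_k|\le m_k\le C(1+\tau)^3$
there. As $\mu\le2$, the interval $[0,\tau_1]$ contributes $O(1)$ to both
integrals. Therefore
\[
|c_{k-1}(t_{k-1})|=s_{k-1}^5e^{\sigma\tau_1/\mu}\Big(\frac{|Q|}{|\lambda|\gamma}+O(1)\Big),\qquad
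\maj_{k-1}(t_{k-1})=s_{k-1}^5e^{\sigma\tau_1/\mu}\Big(\frac{|Q|}{\sigma\gamma}+O(1)\Big).
\]
We fix $\mu_0$ so close to $1$ that both brackets are at least $1$ and the
first is at least $\sigma/(2|\lambda|)$ times the second. Since
$\maj_{k-1}(t_{k-1})\le\delta\le1$, we get $e^{\sigma\tau_1/\mu}\le s_{k-1}^{-5}$,
that is,
\[
t_{k-1}-t_k\le\frac5{\sigma A_{k-1}}\log\frac1{s_{k-1}} .
\]
This proves the first bound of Equation~\eqref{eq:induction} for $k-1$. In
particular $t_{k-1}<T$, so $\maj_{k-1}(t_{k-1})=\delta$. The second bound now
follows from the comparison of the brackets.

Finally, take $k=1$. By Lemma~\ref{lem:kick} and the same choice of $\mu_0$,
$|\int_{\tau_0}^0e^{-\lambda\tau/\mu}q_1\dd\tau|\ge1$. Here $|\tau_0|\le T$, and
$q_1=p(\omega^{(n)})$ because the $f_j$ are radial. This gives
Equation~\eqref{eq:departure}.
\end{proof}

\section{Completion of the Proof}
\label{sec:limit}

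\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $1\le q<\infty$. The ratio of consecutive terms of $\sum_kA_k^qr_k^2$ is
$\mu^qs_k^2$, which tends to $0$ by Equation~\eqref{eq:scales}. So the series
converges, $f\in L^q$, and $\omega^{(n)}(0)\to f$ in $L^q$. Hence
$\omega^{(n)}(t)$ is bounded in $L^q$, uniformly in $n$ and $t$. The velocities
are bounded by $C\sum_jA_jr_j\le C$, so $\supp\omega^{(n)}(t)\subset B_{1+Ct}$,
and $\partial_t\omega^{(n)}$ is bounded in $H^{-1}$.

By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in
$C([0,T'];H^{-1})$, for every $T'$, to a function $\omega_\infty$. The limit is
symmetric and inherits the bounds on the norms and supports. By
Equation~\eqref{eq:weak}, the velocities converge to $v=K*\omega_\infty$ in
$C([0,T'];L^2_{\mathrm{loc}})$. Since the vorticities converge weakly in $L^2$,
$\omega_\infty$ is a weak solution with datum $f$. The moments
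$p(\omega^{(n)}(t))$ converge uniformly on $[0,T]$, so
Equation~\eqref{eq:departure} holds for $\omega_\infty$. As $p(f)=0$, the
solution $\omega_\infty$ is not stationary.

The remaining properties follow by the argument of DiPerna and Lions \cite{DL}.
The velocity $v$ is bounded, and $\nabla v\in L^\infty_tL^2_x$. By (F3),
$\omega_\epsilon=j_\epsilon*\omega_\infty$ satisfies
$\partial_t\omega_\epsilon+v\cdot\nabla\omega_\epsilon=e_\epsilon$ with
$e_\epsilon\to0$ in $L^1((0,T')\times\R^2)$. As $\divop v=0$,
\[
\sup_{t\le T'}\|\omega_\epsilon(t)-\omega_{\epsilon'}(t)\|_{L^1}
\le\|j_\epsilon*f-j_{\epsilon'}*f\|_{L^1}+\|e_\epsilon-e_{\epsilon'}\|_{L^1((0,T')\times\R^2)} .
\]
So $\omega_\infty$ is continuous in time with values in $L^1$ and, by
interpolation, in every $L^p$ with $p<\infty$. Multiplying the equation of
$\omega_\epsilon$ by $\Upsilon'(\omega_\epsilon)$ and letting $\epsilon\to0$
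gives Equation~\eqref{eq:renorm} when $\Upsilon$ is $C^1$ with bounded
derivative. Lipschitz $\Upsilon$ follow by approximation. Test functions that do
not depend on $x$ on the support of $\omega_\infty$ show that
$\int\Upsilon(\omega_\infty(t))=\int\Upsilon(f)$ for all $t$ and all such
$\Upsilon$. Thus $\omega_\infty(t)$ is equimeasurable with $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ring}, Theorem~\ref{thm:general} applies to $\Phi$. Take
$\mu=\min(\mu_0,\frac{17}{16})$. For $s_k=\bar s(2\mu)^{-k}$ with
$\bar s\le a/16$, the product in Equation~\eqref{eq:small} is at most
$C_\mu\bar s\log(1/\bar s)$. So Equation~\eqref{eq:small} holds for small
$\bar s$, and we obtain $\omega_\infty$. The datum is radial and nonnegative,
and it is unbounded because $A_k\to\infty$.

The velocity $K*f$ is bounded and tangential with radial modulus, and
$\Upsilon(f)$ is radial. Hence $\int\Upsilon(f)\,(K*f)\cdot\nabla\varphi\dd x=0$,
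by integration in the angle, and the constant function $f$ satisfies
Equation~\eqref{eq:renorm}. Put $t_0=\inf\{t:\omega_\infty(t)\ne f\}$, which is
finite. By continuity in time, the two solutions differ on a nonempty open
subset of $(0,T')$ for every $T'>t_0$.
\end{proof}

\appendix
\section{Verification of the Spectral Hypothesis}
\label{app:ring}

This appendix proves Theorem~\ref{thm:ring}. The product of the two factors $H$
in Equation~\eqref{eq:profile} is log-concave and symmetric about
$\xi_*=a_0/2$. So $\varpi$ is nondecreasing up to $\xi_*$ and nonincreasing
after it, and $\varpi(\xi_*)\ge1-2e^{-20}$. Hypothesis~\ref{hyp:S} is not
affected by dilating $\Phi$ or multiplying it by a positive constant. We may
therefore take $\Phi(y)=\varpi(\log|y|)/\varpi(\xi_*)$. Then
\[
\varpi'(\xi)\dd\xi/\varpi(\xi_*)=\mathrm d\nu_1-\mathrm d\nu_2 ,
\]
where $\nu_1$ and $\nu_2$ are probability measures on $(-\infty,\xi_*)$ and
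$(\xi_*,\infty)$. On the first half-line we use the coordinate
$x=\xi-\log\frac23$, and on the second $x=\xi$. Below, $\|\cdot\|_i$ is the norm
of $L^2(\nu_i)$.

\subsection{Moments of the Two Edges}

\begin{lemma}
\label{lem:edges}
For $i=1,2$ and $|t|\le12$,
\begin{gather*}
\Big|\int x\dd\nu_i\Big|\le10^{-7},\qquad\|xe^{6|x|}\|_i\le\tfrac1{40},\qquad
\|x^2e^{6|x|}\|_i\le10^{-3},\\
1-10^{-5}\le\int e^{tx}\dd\nu_i\le1+10^{-5}+\frac{t^2}{3200},\qquad
\int(x-x')^2\dd\nu_i(x')\le1.001\,x^2+0.00063 .
\end{gather*}
\end{lemma}

\begin{proof}
We treat $\nu_1$; the argument for $\nu_2$ is its mirror image. Let $F$ be the
distribution function of $\nu_1$, and let $F_0(\xi)=H((\xi-a_0)/d)$, a
distribution function with mean $a_0$. Then $F\le(1+10^{-8})F_0$ everywhere.
Since $H(-\xi/d)$ is decreasing, also $F\ge F_0$ for $\xi\ge a_0-0.4$. As
$H(-s)=1-H(s)\le e^{-2s}$, these inequalities give
$\int|F-F_0|\dd\xi\le10^{-8}$, which bounds the mean. They also give
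$\nu_1\{|x|>s\}\le2.01\,e^{-99s}$ for $s\ge0$. Hence, for $j\ge1$,
\[
\int|x|^je^{12|x|}\dd\nu_1\le2.01\cdot99\int_0^\infty s^je^{-87s}\dd s
=\frac{2.01\cdot99\cdot j!}{87^{j+1}} .
\]
The right side is less than $6.1\cdot10^{-4}$ for $j=2$ and less than $10^{-6}$
for $j=4$. This proves the first line. The second line follows from it, using
$0\le e^{tx}-1-tx\le\frac12t^2x^2e^{12|x|}$ and expanding $(x-x')^2$.
\end{proof}

\subsection{Reduction to a Bounded Operator}

Let $\ell\ge1$, $\xi=\log r$, and $w=r^{-1}\Phi'(r)g(\xi)e^{i\ell\theta}$ with
$g\in\mathcal H=L^2(\nu_1)\oplus L^2(\nu_2)$. The stream function of $w$ has the
profile $-\frac1{2\ell}\int e^{-\ell|\xi-\xi'|}g(\xi')\dd(\nu_1-\nu_2)(\xi')$.
By Equation~\eqref{eq:mode}, $L$ acts on $g$ as $-iM_\ell$, where
\begin{align*}
M_\ell\,g(\xi)&=\ell\,\Omega(\xi)g(\xi)+\frac12\int e^{-\ell|\xi-\xi'|}g(\xi')\dd(\nu_1-\nu_2)(\xi'),\\
\Omega(\xi)&=\frac12\int\big(1-e^{-2(\xi-\xi')_+}\big)\dd(\nu_1-\nu_2)(\xi') .
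\end{align*}
The function $\lambda+i\ell\Omega$ does not vanish when $\Re\lambda>0$. So
Equation~\eqref{eq:mode} shows, by induction along a Jordan chain, that every
generalized eigenfunction of $L$ for such a $\lambda$ has the form above. Thus
the eigenvalues $\lambda$ of $L$ in the mode $\ell$ with $\Re\lambda>0$
correspond, with multiplicities, to the eigenvalues $z=i\lambda$ of $M_\ell$
with $\Im z>0$.

Between the two half-lines the kernel of $M_\ell$ factors. Define
\[
e=e^{\ell\xi}/\|e^{\ell\xi}\|_1\in L^2(\nu_1),\qquad
u=\tfrac12\|e^{\ell\xi}\|_1\,e^{-\ell\xi}\in L^2(\nu_2),\qquad
\Lambda_\ell=\|u\|_2 .
\]
Then
\begin{equation}
\label{eq:structure}
M_\ell=S_1\oplus S_2+\langle\cdot,e\rangle u-\langle\cdot,u\rangle e,
\end{equation}
where $S_i$ is a real self-adjoint operator on $L^2(\nu_i)$.

\begin{lemma}
\label{lem:trace}
The imaginary parts of any finite set of eigenvalues of $M_\ell$, counted with
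algebraic multiplicity, add up to at most $\Lambda_\ell$. Moreover
$\Lambda_3<0.15$, and $\Lambda_\ell<0.05$ for $\ell\ge6$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:structure}, the self-adjoint operator
$(M_\ell-M_\ell^*)/2i$ has rank two, with nonzero eigenvalues
$\pm\Lambda_\ell$. So its compression to any finite-dimensional subspace has
trace at most $\Lambda_\ell$. On a subspace invariant under $M_\ell$, this
trace is the sum of the imaginary parts of the eigenvalues.

Next,
$\Lambda_\ell^2=\frac14\iint e^{-2\ell|\xi-\xi'|}\dd\nu_1(\xi)\dd\nu_2(\xi')$
decreases with $\ell$. Lemma~\ref{lem:edges} gives
$\Lambda_3\le\frac4{27}\cdot1.012<0.15$ and
$\Lambda_6\le\frac12(\frac23)^6\cdot1.046<0.05$.
\end{proof}

\subsection{Comparison with the Annular Patch}

\begin{lemma}
\label{lem:eigenvalue}
The operator $M_3$ has an eigenvalue with imaginary part greater than $0.077$.
\end{lemma}

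\begin{proof}
Let $\ell=3$, and let $\mathbf 1$ be the constant function $1$ in $L^2(\nu_2)$.
We claim that
\begin{equation}
\label{eq:quasi}
\|(S_1-\tfrac12)e\|_1\le0.011,\qquad\|(S_2-\tfrac13)\mathbf 1\|_2\le0.011,\qquad
\|u-\tfrac4{27}\mathbf 1\|_2\le0.013 .
\end{equation}

For the first bound, $(S_1e)(x)=e(x)\int k_1(x-x')\dd\nu_1(x')$ with
$k_1(t)=\frac32(1-e^{-2t_+})+\frac12e^{-6t_+}$. For $t>0$ we have
$k_1'(t)=3(e^{-2t}-e^{-6t})\in[0,12t]$, so $|k_1(t)-\frac12|\le6t^2$ for all
$t$. Also $e\le1.001\,e^{3x}$. By Lemma~\ref{lem:edges},
$\|(S_1-\frac12)e\|_1\le6\,(0.00101+0.00063)<0.011$.

For the second bound, put $k_2(t)=\frac32(1-e^{-2t_+})+\frac12e^{-3|t|}$. Then
\[
(S_2\mathbf 1)(x)=\frac32-\frac23e^{-2x}\int e^{2x'}\dd\nu_1(x')-\int k_2(x-x')\dd\nu_2(x') .
\]
The function $k_2$ is $C^1$, with $k_2(0)=\frac12$, $k_2'(0)=\frac32$ and
$|k_2''|\le\frac92$. Taylor's formula and Lemma~\ref{lem:edges} give
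\[
\big|S_2\mathbf 1-\tfrac13\big|\le\tfrac16|x|+\tfrac43x^2e^{2|x|}
+\tfrac23\cdot0.0013\,e^{-2x}+\tfrac94\,(1.001\,x^2+0.00063)+10^{-6}.
\]
The norm of the right side is at most
$0.0042+0.0014+0.0009+0.0037+10^{-6}<0.011$.

For the third bound, $u=\frac4{27}\|e^{3x}\|_1e^{-3x}$, where
$|\|e^{3x}\|_1-1|\le0.006$ and $\|e^{-3x}-1\|_2\le\frac3{40}$. Hence
$\|u-\frac4{27}\mathbf 1\|_2\le\frac4{27}(1.006\cdot0.075+0.006)<0.013$. This
proves Equation~\eqref{eq:quasi}.

Let $\mathbf r=(S_1-\frac12)e$. There is a self-adjoint isometry $U$, a
reflection or the identity, with $\|\mathbf r\|_1Ue=\mathbf r$. Then
$S_1'=S_1-\|\mathbf r\|_1U$ is self-adjoint, lies within $0.011$ of $S_1$, and
satisfies $S_1'e=\frac12e$. In the same way we find $S_2'$ with
$S_2'\mathbf 1=\frac13\mathbf 1$. Let $M'$ be the operator of
Equation~\eqref{eq:structure} with $S_1'$, $S_2'$ and $\frac4{27}\mathbf 1$ in
place of $S_1$, $S_2$ and $u$. Then $\|M_3-M'\|\le0.024$. Moreover $M'$ is the
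orthogonal sum of a self-adjoint operator and, on the span of $e$ and
$\mathbf 1$, the matrix
\[
M_0=\begin{pmatrix}1/2&-4/27\\4/27&1/3\end{pmatrix}.
\]
This is the matrix of the patch $\{\frac23<|y|<1\}$ in the mode $3$. Its
eigenvalues are $z_0=\frac5{12}+iy_0$ and $\bar z_0$, where
$y_0=(\frac{16}{729}-\frac1{144})^{1/2}>0.1224$.

All four entries of $M_0-z_0$ have modulus $\frac4{27}$, so
$\|M_0-z_0\|\le\frac8{27}$. On the circle $|z-z_0|=0.045$ we therefore have
\[
\|(M_0-z)^{-1}\|=\frac{\|M_0-z\|}{|\det(M_0-z)|}
\le\frac{8/27+0.045}{0.045\,(2y_0-0.045)}<38 .
\]
On this circle $\Im z>0.077$, so the resolvent of the self-adjoint summand has
norm less than $13$. Since $38\cdot0.024<1$, the circle lies in the resolvent
set of $M'+t(M_3-M')$ for all $t\in[0,1]$. The associated spectral projection
is continuous in $t$ and has rank one at $t=0$, hence also at $t=1$. So $M_3$
has an eigenvalue inside the circle.
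\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By Lemma~\ref{lem:eigenvalue}, $L$ has an eigenvalue $\lambda$ in the mode $3$
with $\Re\lambda>0.077$. As $2\cdot0.077>0.15$, Lemma~\ref{lem:trace} shows that
$\lambda$ is algebraically simple and that every other eigenvalue in this mode
has real part less than $0.073$. By the same lemma, the eigenvalues in the modes
$\ell\ge6$ have real part less than $0.05$.
\end{proof}

\end{document}
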